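# Minimum Riesz energy problems with external fields: a short proof of the solvability theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of minimizing the Riesz energy with an external field $f$ over the probability measures concentrated on a set $A\subset\mathbb R^n$. We give short proofs, in full generality, of the two main solvability theorems of N. Zorii (arXiv:2209.05891). One gives existence when $A$ has finite inner capacity. The other gives a necessary and sufficient condition for attractive fields, with a formula for the minimizer and its extremal characterizations. Loss of mass is excluded by a single cutoff inequality, and both directions of the criterion follow from a single quadratic identity. The theories of inner balayage and of inner capacitary measures are not assumed.

*2010 Mathematics Subject Classification:* 31C15. *Key words:* Riesz energy, external fields, inner capacity, inner balayage.

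## 1. Statement of the problem

### 1.1. Notation and classical facts

Let $n\geqslant2$ and $0<\alpha<n$. For $\mu$ in the cone $\mathfrak M^+$ of positive Radon measures on $\mathbb R^n$, write
$$m(\mu):=\mu(\mathbb R^n),\qquad U^\mu(x):=\int|x-y|^{\alpha-n}\,d\mu(y),\qquad I(\mu):=\int U^\mu\,d\mu$$
for its mass, potential and energy. We call $\mu$ *bounded* if $m(\mu)<\infty$. Potentials of signed measures are defined by linearity. Put $\mathcal E^+:=\{\mu\in\mathfrak M^+: I(\mu)<\infty\}$ and $\mathcal E:=\mathcal E^+-\mathcal E^+$.

*Vague* convergence is convergence against continuous functions of compact support. For closed $F$, the class $\Phi(F)$ consists of the lower semicontinuous (l.s.c.) functions $F\to(-\infty,\infty]$, required to be nonnegative when $F$ is not compact.

We use four classical facts and no other results of potential theory.

**(F1)** The form $\langle\mu,\nu\rangle:=\int U^\mu\,d\nu$ is an inner product on $\mathcal E$ [L, Theorem 1.15]. Its norm $\|\cdot\|$ defines the *strong* topology.

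**(F2)** $\mathcal E^+$ is strongly complete, and strong convergence in $\mathcal E^+$ implies vague convergence (Cartan [C], Deny [D]; see [L, Section I.4.13]).

**(F3)** If $\mu_j\to\mu$ vaguely in $\mathfrak M^+$, then $I(\mu)\leqslant\liminf I(\mu_j)$. If all $\mu_j$ are supported by a closed set $F$, then so is $\mu$, and $\int g\,d\mu\leqslant\liminf\int g\,d\mu_j$ for $g\in\Phi(F)$ (see [F]).

**(F4)** Let $\alpha\leqslant2$, $\mu\in\mathcal E^+$, $\nu\in\mathfrak M^+$ and $t\in[0,\infty)$. If $U^\mu\leqslant U^\nu+t$ holds $\mu$-a.e., it holds everywhere. This is the complete maximum principle [L, Theorems 1.27, 1.29].

For an arbitrary $A\subset\mathbb R^n$, let $\mathcal E^+(A)$ consist of those $\mu\in\mathcal E^+$ for which $\mathbb R^n\setminus A$ is $\mu$-negligible. For $0<L<\infty$, put
$$\breve{\mathcal E}^+(A):=\{\mu\in\mathcal E^+(A): m(\mu)=1\},\qquad \mathcal E^+_L(A):=\{\mu\in\mathcal E^+(A): m(\mu)\leqslant L\}.$$
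The *inner capacity* is
$$c_*(A):=1\big/\inf\{\|\mu\|^2:\mu\in\breve{\mathcal E}^+(A)\},$$
where $\inf\varnothing=\infty$, $1/\infty=0$ and $1/0=\infty$. It is finite for compact sets and positive for balls. The notation $K\uparrow A$ refers to the net of compact subsets of $A$, ordered by inclusion. By inner regularity of measures, $c_*(K)\uparrow c_*(A)$ as $K\uparrow A$.

The definition has two immediate consequences. First, if $c_*(A)<\infty$, homogeneity gives
$$m(\mu)^2\leqslant c_*(A)\|\mu\|^2\quad\text{for all bounded }\mu\in\mathcal E^+(A).\tag{1.1}$$
Second, for Borel $N$,
$$c_*(A\cap N)=0\iff\mu(N)=0\ \text{ for all (equivalently, all bounded) }\mu\in\mathcal E^+(A).\tag{1.2}$$
Indeed, every member of $\breve{\mathcal E}^+(A\cap N)$ charges $N$. Conversely, if $\mu\in\mathcal E^+(A)$ charges $N$, we obtain such a member by restricting $\mu$ to a bounded part of $N$ and normalizing.

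A relation holds *nearly everywhere* (n.e.) on $A$ if the points of $A$ where it fails form a set of inner capacity zero. All relations below fail on Borel sets. By (1.2), we may therefore combine finitely many of them and integrate them against any $\mu\in\mathcal E^+(A)$.

### 1.2. External fields

• As in [Z1], the field is $f=\psi+U^\vartheta+U^\omega$, where:

- $(\mathcal P_1)$ $\psi\in\Phi(\overline A)$;
- $(\mathcal P_2)$ $\vartheta\in\mathcal E$;
- $(\mathcal P_3)$ $\omega$ is a signed measure of finite total variation whose support lies at distance at least $r$ from $A$, for some $r\in(0,\infty)$.

On $\overline A$, the potential $U^\omega$ coincides with
$$h(x):=\int\max\{|x-y|,r\}^{\alpha-n}\,d\omega(y).$$
By dominated convergence, $h$ is continuous on $\mathbb R^n$ and vanishes at infinity. For bounded $\mu\in\mathcal E^+(A)$, the *Gauss functional* $I_f(\mu):=\|\mu\|^2+2\int f\,d\mu$ thus takes the form
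$$I_f(\mu)=\|\mu+\vartheta\|^2-\|\vartheta\|^2+2\int\psi\,d\mu+2\int h\,d\mu\in(-\infty,\infty].\tag{1.3}$$
It is finite exactly when $f$ is $\mu$-integrable.

### 1.3. The problem

Put $w_f(A):=\inf\{I_f(\mu):\mu\in\breve{\mathcal E}^+(A)\}$. By (1.3), $w_f(A)>-\infty$.

• We assume that $w_f(A)<\infty$. This is equivalent to $c_*(\{x\in A:\psi(x)<\infty\})>0$, as one sees by restricting measures to the sets $\{\psi\leqslant k\}$.

**Problem 1.1.** Is $w_f(A)$ attained at some $\lambda_{A,f}\in\breve{\mathcal E}^+(A)$?

This is the inner Gauss variational problem. We write $U_f^\mu:=U^\mu+f$. When $\lambda=\lambda_{A,f}$ exists, its *equilibrium constant* is $c_{A,f}:=\int U_f^\lambda\,d\lambda$.

## 2. Main results

• Both theorems require the following property, which every closed set has by (F2) and (F3):

- $(\mathcal P_4)$ $\mathcal E^+(A)$ is strongly closed in $\mathcal E^+$.

### 2.1. The case of $\alpha\in(0,n)$

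**Theorem 2.1** ([Z1, Theorem 2.1]). *If $(\mathcal P_4)$ holds and $c_*(A)<\infty$, then Problem 1.1 has exactly one solution.*

### 2.2. The case of $\alpha\in(0,2]$

Now let $\alpha\leqslant2$ and
$$f=-U^\delta,\qquad\delta=\tau+\sigma,\tag{2.1}$$
where $\tau\in\mathcal E^+$, and $\sigma\in\mathfrak M^+$ is bounded and supported at a positive distance from $A$. The assumption $w_f(A)<\infty$ then means $c_*(A)>0$.

The *inner balayage* $\delta^A$ is the measure of pointwise least potential among the $\nu\in\mathfrak M^+$ with $U^\nu\geqslant U^\delta$ n.e. on $A$ [Z3, Definition 2.1]. Remark 4.5 checks that this agrees with the definition used in [Z1]. For $c_*(A)<\infty$, the *inner capacitary measure* $\gamma_A$ is the measure of least energy among the $\nu\in\mathcal E^+$ with $U^\nu\geqslant1$ n.e. on $A$. We prove the existence and uniqueness of both, and the equality $m(\gamma_A)=c_*(A)$, in Section 4.2.

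**Theorem 2.2** ([Z1, Theorem 2.7]). *Let $\alpha\leqslant2$, let $(\mathcal P_4)$ hold, and let $f$ be given by (2.1) with $m(\delta)\leqslant1$. Then Problem 1.1 has a solution if and only if*
$$c_*(A)<\infty\quad\text{or}\quad m(\delta^A)=1.\tag{2.2}$$
*Suppose that (2.2) holds, and put $\eta:=(1-m(\delta^A))/c_*(A)$. Then $\eta\in[0,\infty)$, and the unique solution is*
$$\lambda_{A,f}=\begin{cases}\delta^A+\eta\gamma_A&\text{if }c_*(A)<\infty,\\ \delta^A&\text{if }c_*(A)=\infty.\end{cases}\tag{2.3}$$
*With $\Lambda_{A,f}:=\{\mu\in\mathfrak M^+:U^\mu_f\geqslant\eta\text{ n.e. on }A\}$, it is also:*

*(i) the only measure of least energy in $\Lambda_{A,f}$;*

*(ii) the only measure in $\Lambda_{A,f}$ whose potential is least at every point of $\mathbb R^n$;*

*(iii) the only $\mu\in\mathcal E^+(A)$ with $U_f^\mu=\eta$ n.e. on $A$.*

*Finally, $c_{A,f}=\eta$, and $c_{K,f}\downarrow c_{A,f}$ as $K\uparrow A$.*

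### 2.3. Remark on earlier work

Both statements are Zorii's, and our contribution concerns only their proofs. Versions on locally compact spaces appear in [Z2], and further fields and kernels are treated in [Z3]–[Z6]. These papers develop the method of [Z1, Z2] with the help of theories of balayage or pseudo-balayage. The present argument saves work at four points.

- *Conservation of mass.* In [Z1, Lemma 3.3], the inner capacitary measures of all the sets $A\setminus K$ are introduced and shown to tend strongly to zero. Lemma 3.1 below needs no auxiliary extremal measures.
- *Balayage.* The properties of $\delta^A$ in [Z1, Theorem 4.7] rest on several earlier papers, including the theory of sweeping measures of infinite energy. Here the lemma that proves Theorem 2.1 also produces $\delta^A$: we minimize under a mass bound, and the bound turns out to be inactive.
- *The criterion.* In [Z1], sufficiency uses a separate variational characterization of minimizers. Necessity is proved by solving the problem on the compact subsets of $A$ and identifying the limit. Here identity (4.3) gives both.
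- *The constants.* Estimate (4.4) replaces the convergence theorem for minimizers [Z1, Theorem 2.3].

Several ingredients are borrowed. The parallelogram argument of Lemma 3.2 goes back to Cartan [C] and Fuglede [F], and is used in [Z1, Lemma 4.1]. Lemma 4.1 is the variational argument of Gauss and Frostman. In the present setting it occurs in [Z3, proof of Theorem 3.5], where a mass bound is also used for compact sets. Lemma 4.3 is standard, its part (c) being Deny's principle of positivity of mass (cf. [FZ, Theorem 3.11]).

The closest predecessor of (4.3) is [Z4, Lemma 2.1], which completes the square around $\delta^A$. We centre the square at the candidate minimizer instead. Splitting an energy by a cutoff, relaxing a mass constraint, and sending surplus mass to infinity are familiar devices of the calculus of variations; see [LS] and [Li].

## 3. Preliminary results

### 3.1. Conservation of mass

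**Lemma 3.1.** *Let $c:=c_*(A)<\infty$. If $\mu_j\in\breve{\mathcal E}^+(A)$ converge strongly to $\mu\in\mathcal E^+$, then $m(\mu)=1$.*

*Proof.* Let $\varphi:\mathbb R^n\to[0,1]$ be continuous with compact support. The kernel is positive, so $\langle\varphi\mu_j,(1-\varphi)\mu_j\rangle\geqslant0$. Together with (1.1), this gives
$$\Bigl(1-\int\varphi\,d\mu_j\Bigr)^2\leqslant c\,\|(1-\varphi)\mu_j\|^2\leqslant c\bigl(\|\mu_j\|^2-\|\varphi\mu_j\|^2\bigr).$$
By (F2), $\mu_j\to\mu$ and $\varphi\mu_j\to\varphi\mu$ vaguely. Since $\|\mu_j\|\to\|\mu\|$, (F3) yields
$$\Bigl(1-\int\varphi\,d\mu\Bigr)^2\leqslant c\bigl(\|\mu\|^2-\|\varphi\mu\|^2\bigr).$$
Let $\varphi$ increase to $1$ along a sequence. By monotone convergence, the right side tends to $0$ and $\int\varphi\,d\mu\to m(\mu)$. ∎

### 3.2. Minimization over convex sets

**Lemma 3.2.** *Let $\mathcal C\subset\mathcal E_L^+(A)$ be convex and strongly closed in $\mathcal E^+$, and let $w:=\inf_{\mathcal C}I_f<\infty$. Then $I_f$ has exactly one minimizer in $\mathcal C$.*

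*Proof.* By (1.3), $w$ is finite. Moreover, $I_f$ is strongly l.s.c. on $\mathcal C$. Indeed, the first term of (1.3) is strongly continuous, and the term with $\psi$ is l.s.c. by (F2) and (F3). The term with $h$ is vaguely continuous on $\mathcal C$, because the masses are at most $L$ and $h$ is a uniform limit of continuous functions of compact support.

For $\mu,\nu\in\mathcal C$ with finite $I_f$, the parallelogram identity gives
$$\|\mu-\nu\|^2=2I_f(\mu)+2I_f(\nu)-4I_f\Bigl(\frac{\mu+\nu}2\Bigr)\leqslant2I_f(\mu)+2I_f(\nu)-4w.$$
Hence there is at most one minimizer, and a minimizing sequence is strongly Cauchy. By (F2) it has a limit in $\mathcal C$, which is a minimizer by lower semicontinuity. ∎

Under $(\mathcal P_4)$, the lemma applies to $\mathcal C=\mathcal E^+_L(A)$ itself. This set is convex and contains $0$, and it is strongly closed because $m$ is l.s.c. by (F2) and (F3).

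## 4. Proofs of the main results

### 4.1. Proof of Theorem 2.1

The convex set $\breve{\mathcal E}^+(A)$ is strongly closed by $(\mathcal P_4)$ and Lemma 3.1. Apply Lemma 3.2 to it. ∎

### 4.2. The case of $\alpha\in(0,2]$. Auxiliary results

• From now on, $\alpha\leqslant2$.

**Lemma 4.1.** *Let $u=U^\zeta+t$, where $\zeta\in\mathfrak M^+$ and $t\in[0,\infty)$, be integrable against every bounded measure in $\mathcal E^+(A)$. Let $\beta$ minimize $I_{-u}(\mu)=\|\mu\|^2-2\int u\,d\mu$ over $\mathcal E_L^+(A)$. Then $U^\beta\leqslant u$ on $\mathbb R^n$. If $m(\beta)<L$, then $U^\beta=u$ n.e. on $A$.*

*Proof.* Whenever $\nu\in\mathcal E^+(A)$ is bounded and $\beta+s\nu\in\mathcal E^+_L(A)$, we have
$$0\leqslant I_{-u}(\beta+s\nu)-I_{-u}(\beta)=2s\int(U^\beta-u)\,d\nu+s^2\|\nu\|^2.\tag{4.1}$$
Take for $\nu$ the restriction of $\beta$ to $\{U^\beta>u\}$, and let $s\uparrow0$. Then $\int(U^\beta-u)\,d\nu\leqslant0$, which forces $\nu=0$. Thus $U^\beta\leqslant u$ holds $\beta$-a.e., and hence everywhere by (F4).

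If $m(\beta)<L$, we may let $s\downarrow0$ in (4.1) for every bounded $\nu\in\mathcal E^+(A)$. This gives $\int(U^\beta-u)\,d\nu\geqslant0$. The integrand is nonpositive, so it vanishes $\nu$-a.e., and (1.2) completes the proof. ∎

**Lemma 4.2.** *If $(\mathcal P_4)$ holds and $c:=c_*(A)\in(0,\infty)$, there is $\gamma\in\mathcal E^+(A)$ such that $m(\gamma)=c$, $U^\gamma\leqslant1$ on $\mathbb R^n$, and $U^\gamma=1$ n.e. on $A$.*

*Proof.* Theorem 2.1 with $f=0$ provides $\lambda_{A,0}$. Put $\gamma:=c\lambda_{A,0}$, so that $m(\gamma)=\|\gamma\|^2=c$. For bounded $\mu\in\mathcal E^+(A)$, (1.1) gives
$$I_{-1}(\mu)\geqslant m(\mu)^2/c-2m(\mu)\geqslant-c=I_{-1}(\gamma).$$
Apply Lemma 4.1 with $u=1$ and $L=c+1$. ∎

**Lemma 4.3.** *Let $\beta\in\mathcal E^+(A)$ and $\nu\in\mathfrak M^+$ satisfy $U^\beta\leqslant U^\nu$ n.e. on $A$. Then:*

*(a) $U^\beta\leqslant U^\nu$ on $\mathbb R^n$, and $U^\beta\equiv U^\nu$ only if $\nu=\beta$;*

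*(b) $I(\beta)\leqslant I(\nu)$, with equality only if $\nu=\beta$;*

*(c) $m(\beta)\leqslant m(\nu)$.*

*Proof.* The assumed inequality holds $\beta$-a.e., and hence everywhere by (F4). If $I(\nu)<\infty$, it gives $\langle\nu-\beta,\beta\rangle\geqslant0$, so $\|\nu\|^2\geqslant\|\beta\|^2+\|\nu-\beta\|^2$. This proves (b). If $U^\beta\equiv U^\nu$, then $I(\nu)=\int U^\beta\,d\nu=\int U^\nu\,d\beta=I(\beta)$, and (b) completes the proof of (a).

For (c), take the measure $\gamma$ of Lemma 4.2 for a closed ball $B$. By (1.2) and Tonelli's theorem,
$$\beta(B)\leqslant\int U^\gamma\,d\beta=\int U^\beta\,d\gamma\leqslant\int U^\nu\,d\gamma=\int U^\gamma\,d\nu\leqslant m(\nu).$$
Now let $B$ exhaust $\mathbb R^n$. ∎

By part (b), the measure $\gamma$ of Lemma 4.2 is the unique inner capacitary measure $\gamma_A$.

**Lemma 4.4.** *Under the hypotheses of Theorem 2.2, $\delta^A$ exists and is unique. It belongs to $\mathcal E^+(A)$, and it satisfies $m(\delta^A)\leqslant m(\delta)$ and $U^{\delta^A}=U^\delta<\infty$ n.e. on $A$.*

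*Proof.* By (1.3) with $\psi=0$, $U^\delta$ is integrable against every bounded measure in $\mathcal E^+(A)$. In particular, it is finite n.e. on $A$.

Let $\beta$ minimize $I_f$ over $\mathcal E^+_2(A)$ (Lemma 3.2). Lemma 4.1 gives $U^\beta\leqslant U^\delta$, so $m(\beta)\leqslant m(\delta)<2$ by Lemma 4.3(c). The second part of Lemma 4.1 now gives $U^\beta=U^\delta$ n.e. on $A$. By Lemma 4.3(a), $\beta$ is the only measure satisfying the definition of $\delta^A$. ∎

**Remark 4.5.** Under $(\mathcal P_4)$, Definition 4.5 of [Z1] introduces the inner balayage as the vague limit of measures $\beta_j\in\mathcal E^+(A)$ with $U^{\beta_j}=U^{\chi_j}$ n.e. on $A$, where $\chi_j\in\mathcal E^+$ and $U^{\chi_j}\uparrow U^\delta$. That limit is our $\beta$ by (F2), since dominated convergence gives
$$\|\beta-\beta_j\|^2=\int(U^\delta-U^{\chi_j})\,d(\beta-\beta_j)\leqslant\int(U^\delta-U^{\chi_j})\,d\beta\to0.$$

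### 4.3. Proof of Theorem 2.2

Whether or not (2.2) holds, define $\eta$ as in the theorem, and let $\xi$ denote the right side of (2.3). Note that $\eta=0$ if $c_*(A)=\infty$. By Lemmas 4.2 and 4.4, we have $\eta\in[0,\infty)$, $\xi\in\mathcal E^+(A)$, and
$$U^\xi=U^\delta+\eta<\infty\quad\text{n.e. on }A.\tag{4.2}$$

*Step 1: solvability.* Integrating (4.2) gives
$$I_f(\mu)=\|\mu-\xi\|^2-\|\xi\|^2+2\eta\quad\text{for all }\mu\in\breve{\mathcal E}^+(A).\tag{4.3}$$
So Problem 1.1 asks for a point of $\breve{\mathcal E}^+(A)$ nearest to $\xi$. If (2.2) holds, then $m(\xi)=1$, and $\xi$ itself is the only such point.

If (2.2) fails, then $m(\xi)<1$ and $c_*(A)=\infty$. The latter means that there are $\nu_j\in\breve{\mathcal E}^+(A)$ with $\|\nu_j\|\to0$. The measures $\xi+(1-m(\xi))\nu_j$ lie in $\breve{\mathcal E}^+(A)$ and converge strongly to $\xi$. A nearest point would therefore equal $\xi$, which is impossible because $m(\xi)<1$.

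From now on we assume (2.2), so that $\lambda_{A,f}=\xi$.

*Step 2: the characterizations.* By (4.2),
$$\Lambda_{A,f}=\{\mu\in\mathfrak M^+:U^\mu\geqslant U^\xi\text{ n.e. on }A\}.$$
Thus (i) and (ii) are parts (b) and (a) of Lemma 4.3. The condition in (iii) says that $U^\mu=U^\xi$ n.e. on $A$. It holds for $\mu=\xi$, and for any $\mu\in\mathcal E^+(A)$ it implies
$$\|\mu-\xi\|^2=\int(U^\mu-U^\xi)\,d(\mu-\xi)=0.$$

*Step 3: the constants.* Integrating (4.2) against $\xi$ gives $c_{A,f}=\eta$. Every sufficiently large compact $K\subset A$ has $0<c_*(K)<\infty$ and satisfies the hypotheses of the theorem. Hence
$$c_{K,f}=\frac{1-m(\delta^K)}{c_*(K)}.$$
By Lemma 4.4, $U^{\delta^A|_K}\leqslant U^{\delta^A}=U^{\delta^K}$ n.e. on $K$. Applying Lemma 4.3(c) on $K$ to the pairs $(\delta^A|_K,\delta^K)$ and $(\delta^K,\delta^A)$, we get
$$\delta^A(K)\leqslant m(\delta^K)\leqslant m(\delta^A).\tag{4.4}$$
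The second inequality, with a larger compact subset of $A$ in place of $A$, shows that $m(\delta^K)$ increases with $K$. By (4.4) and inner regularity, its limit is $m(\delta^A)\leqslant1$. Since $c_*(K)\uparrow c_*(A)$, it follows that $c_{K,f}\downarrow\eta$. ∎

## 5. On an extension to larger charges

The same lemmas also settle solvability for attracting charges of any mass.

**Corollary 5.1.** *Let $\alpha\leqslant2$, let $(\mathcal P_4)$ hold, and let $c_*(A)>0$. Let $f$ be a Borel function with $f=-U^\zeta$ n.e. on $A$ for some $\zeta\in\mathcal E^+(A)$. Then Problem 1.1 has a solution if and only if $c_*(A)<\infty$ or $m(\zeta)\geqslant1$.*

*Proof.* By (1.2), we may take $f=-U^\zeta$. If $c_*(A)<\infty$, apply Theorem 2.1. If $c_*(A)=\infty$ and $m(\zeta)<1$, then Lemma 4.4 and Theorem 2.2 show that there is no solution.

Suppose that $m(\zeta)\geqslant1$, and let $\beta$ minimize $I_f$ over $\mathcal E_1^+(A)$. If $m(\beta)<1$, then $U^\beta=U^\zeta$ n.e. on $A$ by Lemma 4.1. Lemma 4.3(c) would then give $m(\zeta)\leqslant m(\beta)<1$, a contradiction. So $m(\beta)=1$, and $\beta$ solves Problem 1.1. ∎

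This recovers the solvability criterion of [Z4, Theorem 2.6], which concerns any positive charge whose inner balayage has finite energy. One takes that balayage as $\zeta$. In this generality, the properties required of $\zeta$ come from [Z3, Theorem 2.6], a result that is not used in the proofs above.

## References

[C] H. Cartan, *Théorie du potentiel newtonien: énergie, capacité, suites de potentiels*, Bull. Soc. Math. France 73 (1945), 74–106.

[D] J. Deny, *Les potentiels d'énergie finie*, Acta Math. 82 (1950), 107–183.

[F] B. Fuglede, *On the theory of potentials in locally compact spaces*, Acta Math. 103 (1960), 139–215.

[FZ] B. Fuglede, N. Zorii, *Green kernels associated with Riesz kernels*, Ann. Acad. Sci. Fenn. Math. 43 (2018), 121–145.

[L] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, Berlin, 1972.

[LS] E. H. Lieb, B. Simon, *The Thomas–Fermi theory of atoms, molecules and solids*, Adv. Math. 23 (1977), 22–116.

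[Li] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 1*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 109–145.

[Z1] N. Zorii, *Minimum Riesz energy problems with external fields*, J. Math. Anal. Appl. (2023); arXiv:2209.05891.

[Z2] N. Zorii, *Minimum energy problems with external fields on locally compact spaces*, arXiv:2207.14342.

[Z3] N. Zorii, *Inner Riesz pseudo-balayage and its applications to minimum energy problems with external fields*, arXiv:2301.00385.

[Z4] N. Zorii, *Inner Riesz balayage in minimum energy problems with external fields*, arXiv:2306.12788.

[Z5] N. Zorii, *On Fuglede's problem on pseudo-balayage for signed Radon measures of infinite energy*, arXiv:2406.11874.

[Z6] N. Zorii, *Weighted minimum $\alpha$-Green energy problems*, arXiv:2505.02260.
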